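\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\epsilon}{\varepsilon}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\calF{\mathcal{F}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{Spaces of triangularizable matrices over local fields}
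\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a local field other than $\C$. We study the vector spaces of $n$-by-$n$
matrices over $\F$ whose elements are all triangularizable, or all diagonalisable,
with no assumption on their dimension.
For $\F=\R$, we prove that every space of diagonalisable matrices has a subspace of
codimension at most $n$ that a single invertible left factor turns into a space of
symmetric matrices, and that every transitive space of triangularizable matrices is
similar to a space of symmetric matrices.
For non-archimedean $\F$, we prove that the eigenvalues on a space of triangularizable
matrices are linear forms, and we deduce that the Motzkin--Taussky theorem holds over $\F$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\F$ be a field. We write $\Mat_n(\F)$ for the algebra of $n$-by-$n$ matrices over
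$\F$, and $\Mats_n(\F)$ for the space of symmetric ones. The \textbf{joint}
$\Mats_{n_1}(\F)\vee\cdots\vee\Mats_{n_p}(\F)$ consists of the block upper-triangular
matrices whose diagonal blocks are symmetric, of sizes $n_1,\dots,n_p$.

\begin{Def}
A linear subspace $\calS$ of $\Mat_n(\F)$ is:
\begin{itemize}
\item \textbf{weakly triangularizable} (respectively, \textbf{weakly diagonalisable})
if each of its matrices is triangularizable (respectively, diagonalisable) over $\F$;
\item \textbf{transitive} if $\calS x=\F^n$ for every nonzero $x\in\F^n$;
\item \textbf{symmetrizable}, in the case $\F=\R$, if it is similar to a subspace of
$\Mats_n(\R)$, that is, if some inner product makes all its elements selfadjoint.
\end{itemize}
The same words are used for spaces of endomorphisms.
\end{Def}

De Seguins Pazzis \cite{dSP1} proved that, over an infinite field that is not
quadratically closed, a weakly triangularizable space has dimension at most
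$\binom{n+1}{2}$. In characteristic other than $2$, he showed that a space of this
dimension is similar to a joint $\Mats_{n_1}(\F)\vee\cdots\vee\Mats_{n_p}(\F)$.
Finite fields are studied in \cite{dSP2,dSP3}, and weakly diagonalisable spaces of
dimension $\binom{n+1}{2}$ in \cite{RdSP,dSP4}. These classifications depend on the
dimension being maximal.

Over the complex numbers there is a structure theorem that needs no such assumption.
Motzkin and Taussky \cite{MT} proved that the matrices of a weakly diagonalisable subspace
of $\Mat_n(\C)$ commute, so that its dimension is at most $n$. Symmetric matrices show that
this fails over $\R$, and one asks to what extent they are the only reason.

This question has its own history in partial differential equations. For real matrices
$A_j$, the system $\partial_tu=\sum_jA_j\partial_ju$ is hyperbolic when the span of the
$A_j$ is weakly triangularizable. Strong hyperbolicity forces that span to be weakly
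diagonalisable, and symmetric hyperbolic systems correspond to symmetrizable spans.
Lax \cite{Lax} found a weakly diagonalisable subspace of $\Mat_3(\R)$ that is not
symmetrizable. Positive results were obtained by Strang \cite{Strang} for $n=2$, by Oshime
\cite{Oshime} for $n=3$, and by Vaillant \cite{Vaillant} and Nishitani \cite{Nishitani}
for spaces whose dimension is equal or very close to $\binom{n+1}{2}$.

Our aim is to obtain structure theorems that hold in every dimension, over $\R$ and over
all the non-archimedean local fields.

\subsection{Main results}

The first result says that the Motzkin--Taussky bound $n$ survives over the reals, once
symmetric matrices are discounted.

\begin{theo}\label{theo:codim}
Let $\calS$ be a weakly diagonalisable subspace of $\Mat_n(\R)$. There exists
$P\in\GL_n(\R)$ such that $\{A\in\calS : PA\in\Mats_n(\R)\}$ has codimension at most $n$
in $\calS$.
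\end{theo}

Thus $\calS$ may have dimension of order $n^2$, but at most $n$ of these dimensions do not
come from symmetric matrices. The bound has the right order of magnitude: it cannot be
lowered below $\lfloor n/3\rfloor$ (see the appendix). Note that the theorem is about
equivalence of matrix spaces, not similarity. We do not know whether $P$ can be taken
symmetric and positive definite at the price of replacing $n$ with a constant multiple of $n$.

Our second result does give similarity, for the whole space, and it only assumes that the
eigenvalues are real.

\begin{theo}\label{theo:transitive}
Every transitive weakly triangularizable subspace of $\Mat_n(\R)$ is symmetrizable.
\end{theo}

In other words, the conjugates of $\Mats_n(\R)$ are the only maximal transitive spaces of
real matrices with real eigenvalues. For an algebra, transitivity amounts to irreducibility,
so this is a theorem of Burnside type for linear spaces. Here irreducibility would not
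suffice (see the appendix).

Transitivity is available in dimension linear in $n$. The Hankel matrices form a transitive
subspace of $\Mats_n(\R)$ of dimension $2n-1$, because a product of nonzero polynomials is
nonzero. Moreover, transitivity is an open condition on the Grassmannian. Hence, for each
$k$ with $2n-1\leq k\leq\binom{n+1}{2}$, there are $k$-dimensional spaces of symmetric
matrices near which \emph{every} weakly triangularizable space is symmetrizable.

Joints are recovered as follows.

\begin{cor}\label{cor:joint}
Let $\calS$ be a subspace of $\Mat_n(\R)$ that contains $I_n$, and such that $\calS x$ is
$\calS$-invariant for all $x\in\R^n$. Then $\calS$ is weakly triangularizable if and only
if it is similar to a subspace of some joint $\Mats_{n_1}(\R)\vee\cdots\vee\Mats_{n_p}(\R)$.
\end{cor}

Finally, nothing plays the part of symmetric matrices over the non-archimedean local
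fields, that is, the finite extensions of $\Q_p$ and of $\F_p((T))$.

\begin{theo}\label{theo:padic}
Let $\F$ be a non-archimedean local field, or an infinite subfield of one, and let $\calS$
be a subspace of $\Mat_n(\F)$.
\begin{enumerate}[(a)]
\item The space $\calS$ is weakly triangularizable if and only if there are linear forms
$\ell_1,\dots,\ell_n$ on $\calS$ such that $\det(tI_n-A)=\prod_{i=1}^n(t-\ell_i(A))$ for
all $A\in\calS$.
\item If $\calS$ is weakly diagonalisable, then it is similar to a space of diagonal matrices.
\end{enumerate}
\end{theo}

The condition in (a) is the property L of \cite{MT}. By (b), the greatest dimension
$d_n(\F)$ of a weakly diagonalisable space, considered in \cite{dSP1}, equals $n$ for these
fields. Over a global field, (a) follows from Hilbert's irreducibility theorem. That
argument is not available locally: for odd $p$, the irreducible polynomial $t^2-x^4-p^2$
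splits for every value of $x$ in $\Q_p$.

\subsection{Strategy, and structure of the article}

Over $\R$, we study the least eigenvalue as a function on $\calS$, near a general matrix $A$
at which it is zero. This function is linear along the subspace $\calF$ of the matrices that
vanish on $\Ker A$, and its Hessian is definite in the $\rho$ directions transverse to
$\calF+\R I_n$. The Hessian makes $\calF$ symmetric on a direct summand of dimension $\rho$.
So we give up $\rho+1$ dimensions of $\calS$ and dispose of at least $\rho+1$ dimensions of
$\R^n$. An induction then gives Theorem \ref{theo:codim} (Section \ref{section:codim}).

The Hessian is the symmetric part of a natural bilinear form $G$. In the transitive case, we
show that the symmetry of $G$ is a differential equation whose solution symmetrizes the whole
of $\calS$. We prove that $G$ is symmetric by induction on $n$, with a topological argument
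for the one case that the induction does not reach (Section \ref{section:transitive}).

Over a non-archimedean field, a volume computation shows that a plane curve that splits on all
the lines through one external point splits on all lines, which is impossible unless it is a
union of lines (Section \ref{section:padic}).

Several ideas are borrowed. Proving that an eigenprojection is constant because it has no
pole is Kato's approach to the Motzkin--Taussky theorem \cite[Chapter II]{Kato}.
Differentiating along a moving kernel is in the spirit of Flanders \cite{Flanders}, and the
symmetric action on the $\rho$ transverse directions is a form of the second fundamental form
of the dual variety \cite{GH}. The topological step is modelled on Kuiper's treatment of tight
projective planes \cite{Kuiper} and on the study of eigenvalue crossings in \cite{FRS}. The
volume computation is an instance of the $p$-adic Crofton formula of Kulkarni and Lerario
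\cite{KL}; we carry it out directly, in any characteristic.

\section{Eigenprojections along a pencil}

We write $I$ for the identity operator, and we identify a scalar $t$ with $tI$. Adding $\F I$
to a space preserves weak triangularizability, weak diagonalisability and transitivity.

\subsection{A block decomposition}

\begin{lemma}[Block Lemma]\label{lemma:block}
Let $\F$ be a field, and let $A,C\in\Mat_n(\F)$ with $C$ diagonalisable. Set $m:=\dim\Ker C$.
Over $\F[[\tau]]$, the matrix $C+\tau A$ is similar to $\tau N\oplus C'$ for some
$N\in\Mat_m(\F[[\tau]])$ and $C'\in\GL_{n-m}(\F[[\tau]])$.
\end{lemma}

\begin{proof}
By Hensel's lemma, the characteristic polynomial of $C+\tau A$ is a product $p_1p_2$ of
comaximal monic polynomials, with $p_1\equiv t^m$ modulo $\tau$ and $p_2(0)$ a unit. The
kernels of $p_1(C+\tau A)$ and $p_2(C+\tau A)$ are complementary free submodules. Modulo
$\tau$ they become $\Ker C$ and $\im C$, on which $C$ is respectively zero and invertible.
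\end{proof}

\subsection{Hyperbolic polynomials}

A homogeneous polynomial $h$ on a real vector space is \textbf{hyperbolic} in the direction
$e$ if $h(e)\neq0$ and, for every $x$, all the roots of $t\mapsto h(x-te)$ are real. Its
\textbf{cone} is the open set of the vectors $x$ for which these roots are positive. We use
the following classical facts; see \cite{Garding} and
\cite[Theorem 3 and Proposition 22]{Renegar}.

\begin{theo}\label{theo:garding}
Let $h$ be hyperbolic in the direction $e$, and let $e'$ belong to its cone. Then:
\begin{enumerate}[(a)]
\item $h$ is hyperbolic in the direction $e'$;
\item for every $x$, the polynomials $h(x+te)$ and $h(x+te')$ vanish to the same order at $t=0$.
\end{enumerate}
\end{theo}

As the cone is open, the order in (b) is the least order of vanishing of $h(x+ty)$ over all
vectors $y$. The basic example is the determinant on a weakly triangularizable real space that
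contains $I$. Its cone consists of the elements with positive eigenvalues.

\begin{lemma}\label{lemma:base}
Let $\calS$ be a weakly diagonalisable real space, and let $E\in\calS+\R I$ have positive
eigenvalues. Then $E^{-1}\calS$ is weakly diagonalisable.
\end{lemma}

\begin{proof}
Let $B\in\calS$. The eigenvalues of $E^{-1}B$ are real by Theorem \ref{theo:garding}(a). The
algebraic multiplicity of such an eigenvalue $\mu$ is the order of $\det(B-\mu E+tE)$ at
$t=0$. By Theorem \ref{theo:garding}(b) it equals the order of $\det(B-\mu E+tI)$, which is
$\dim\Ker(B-\mu E)$ because $B-\mu E$ is diagonalisable.
\end{proof}

\subsection{The Face Lemma}

\begin{lemma}[Face Lemma]\label{lemma:face}
Let $\calS$ be a weakly diagonalisable real space, and let $A,B\in\calS$. Assume that the
eigenvalues of $A$ are nonnegative, and let $\Pi$ be the projection onto $\Ker A$ along
$\im A$. The following conditions are equivalent:
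\begin{enumerate}[(i)]
\item $B\Pi=0$;
\item $\Pi B=0$;
\item $\rk(A+sB)\leq\rk A$ for infinitely many real numbers $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of (i) and (ii) implies (iii). Assume (iii). We may suppose that $I\in\calS$ and that
$\kappa:=\dim\Ker A$ satisfies $0<\kappa<n$.

For $C\in\calS\otimes\C$, let $g(C)$ be the coefficient of $t^\kappa$ in $\det(C+t)$. Then
$\kappa!\,g(C+t)$ is the $\kappa$-th derivative of $\det(C+t)$. By Rolle's theorem, $g$ is
hyperbolic on $\calS$ in the direction $I$, and $A$ lies in its cone.

Let $C=\sigma A+sB$ with $(\sigma,s)\in\C^2$. By (iii) we have $\dim\Ker C\geq\kappa$, so
$\det(C+t)=t^\kappa p_C(t)$ for a polynomial $p_C$ with $p_C(0)=g(C)$. When $g(C)\neq0$, the
matrix
$$\Pi_C:=p_C(-C)/g(C)$$
is the projection onto $\Ker C$ along $\im C$. It is a rational function of
$(\sigma:s)\in\PP^1(\C)$, and we prove that it has no pole.

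Since $g$ is hyperbolic in the direction $A$, a pole can only occur at a real point
$C_0=B+\sigma_0A$. Set $m:=\dim\Ker C_0$. As $C_0$ is diagonalisable, $g(C_0+t)$ vanishes to
the order $m-\kappa$ at $t=0$. By Theorem \ref{theo:garding}(b), so does $g(C_0+\tau A)$ at
$\tau=0$. The Block Lemma replaces $C_0+\tau A$ with $\tau N\oplus C'$. Here
$\det(N+t)=t^\kappa r(t)$ with $r\in\R[[\tau]][t]$, and
$$g(C_0+\tau A)=\tau^{m-\kappa}\,r(0)\det C'.$$
Therefore $r(0)$ is a unit. The projection $\Pi_{C_0+\tau A}$ is then represented by
$r(0)^{-1}r(-N)\oplus0$, whose entries lie in $\R[[\tau]]$. So there is no pole at $C_0$.

Hence $\Pi_C$ is constant, equal to $\Pi$. The identities $C\Pi_C=\Pi_CC=0$ give (i) and (ii).
\end{proof}

\section{Spaces of diagonalisable real matrices}\label{section:codim}

\subsection{Setting the proof up}\label{section:setup}

Let $V$ be a real vector space of dimension $n\geq1$, and let $\calS$ be a weakly
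diagonalisable subspace of $\End(V)$ that contains $I$. For $B\in\calS$, let $\lambda(B)$ be
the least eigenvalue of $B$, and let $\Pi(B)$ be the associated eigenprojection. Let $\kappa$
be the least value of $\rk\Pi(B)$ on $\calS$.

If $\rk\Pi(B)=\kappa$, then every $B'\in\calS$ close to $B$ has exactly $\kappa$ eigenvalues
near $\lambda(B)$, and they must coincide by the minimality of $\kappa$. So the condition
$\rk\Pi(B)=\kappa$ defines an open subset of $\calS$. On it, $\Pi(B)$ is given by a contour
integral of the resolvent, and $\lambda(B)=\tr(B\,\Pi(B))/\kappa$, so both are analytic.
Inside this open set, let $\calU$ be the set of the operators $B$ for which
$\{C\in\calS : C\,\Pi(B)=0\}$ has the least dimension. Then $\calU$ is open, nonempty and
stable under the addition of scalars.

\begin{Def}
An operator $A$ is \textbf{regular} if $A\in\calU$ and $\lambda(A)=0$.
\end{Def}

Fix a regular $A$. Set $K:=\Ker A$, $W:=\im A$ and $\Pi:=\Pi(A)$. Let $R$ be the operator that
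is zero on $K$ and inverts $A$ on $W$, so that $RA=AR=I-\Pi$. By the Face Lemma, we can define
$$\calF:=\{C\in\calS : C\Pi=0\}=\{C\in\calS : \Pi C=0\}.$$
We also set
$$\calH:=\{B\in\calS : \Pi B\Pi=0\},\qquad M:=\calH/\calF,\qquad\rho:=\dim M.$$
For $B\in\calH$, each of $B\Pi$ and $\Pi B$ depends only on the class of $B$ in $M$, and
determines that class. We use the same letter for $B$ and for its class. The integers $\kappa$
and $\rho$ will be the same for all regular operators, by the definition of $\calU$ and the
next claim.

\subsection{The variations of the least eigenvalue}

\begin{claim}\label{claim:hessian}
One has $\calS=\calH\oplus\R I$. Moreover, there is a positive definite quadratic form $q$ on
$M$ such that $\Pi BRB\Pi=q(B)\,\Pi$ for all $B\in\calH$.
\end{claim}

\begin{proof}
Let $B\in\calS$. For small $s$, set $\lambda_s:=\lambda(A+sB)$ and $\Pi_s:=\Pi(A+sB)$. Then
$$(A+sB-\lambda_s)\,\Pi_s=0=\Pi_s\,(A+sB-\lambda_s).$$
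Differentiate at $s=0$, and multiply by $\Pi$ or by $R$. This gives
\begin{equation}\label{eq:first}
\Pi B\Pi=\dot\lambda\,\Pi,\qquad(I-\Pi)\dot\Pi=-RB\Pi,\qquad\dot\Pi(I-\Pi)=-\Pi BR.
\end{equation}
The first identity shows that $\calS=\calH\oplus\R I$.

Now let $B\in\calH$, so that $\dot\lambda=0$. The second derivative reads
$-\ddot\lambda\,\Pi+2B\dot\Pi+A\ddot\Pi=0$. Multiplying on the left by $\Pi$, we obtain
$$\ddot\lambda\,\Pi=2\,\Pi B(I-\Pi)\dot\Pi=-2\,\Pi BRB\Pi.$$
So the stated identity holds with $q(B)=-\ddot\lambda/2$.

Assume that $B\notin\calF$. By the Face Lemma, $\lambda_s$ is not identically zero. Write
$\lambda_s=cs^j+O(s^{j+1})$ with $c\neq0$ and $j\geq2$, and extend $\lambda_s$ to small complex
values of $s$. For small $\epsilon>0$, the equation $\lambda_s=-\epsilon$ has $j$ solutions near
$0$, which are asymptotic to the $j$-th roots of $-\epsilon/c$. They are roots of
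$\det(A+\epsilon+sB)$, so they are real by Lemma \ref{lemma:base}. This forces $j=2$ and $c<0$.
Hence $q(B)=-c>0$.
\end{proof}

\begin{claim}\label{claim:theta}
There is a linear map $C\mapsto\theta_C$ from $\calF$ to $\End(M)$ such that
$$(\theta_CB)\,\Pi=CRB\Pi\quad\text{and}\quad\Pi\,(\theta_CB)=\Pi BRC
\qquad\text{for all $B\in M$.}$$
\end{claim}

\begin{proof}
Let $C\in\calF$ and $B\in\calH$, and keep the notation $\Pi_s$. Since $A\in\calU$, the space
$\{C'\in\calS : C'\Pi_s=0\}$ has constant dimension for small $s$. So we can choose an element
$C_s$ of it that depends analytically on $s$, with $C_0=C$. The Face Lemma, applied to
$A+sB-\lambda_s$, gives $\Pi_sC_s=0$ as well.

Differentiate both identities. As $C=C(I-\Pi)=(I-\Pi)C$, formulas \eqref{eq:first} yield
$$\dot C\,\Pi=-C\dot\Pi=CRB\Pi\quad\text{and}\quad\Pi\,\dot C=-\dot\Pi C=\Pi BRC.$$
In particular $\dot C\in\calH$. Let $\theta_CB$ be its class. This class is determined by
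$CRB\Pi$, so it depends bilinearly on $C$ and on the class of $B$.
\end{proof}

Choose a vector $x\in K$ and a linear form $\phi$ that vanishes on $W$, with $\phi x=1$. Define
$$G(B,B'):=\phi BRB'x\quad\text{and}\quad\iota(B):=RBx\in W\qquad(B,B'\in M).$$
Then $G(B,B')=\phi B\,\iota(B')$. Also $G(B,B)=q(B)$, so $G$ is nondegenerate. For $C\in\calF$,
Claim \ref{claim:theta} gives
\begin{equation}\label{eq:theta}
G(\theta_CB,B')=\phi BRCRB'x=G(B,\theta_CB')\quad\text{and}\quad\iota\circ\theta_C=RC\circ\iota.
\end{equation}
Adding the first identity to the one with $B$ and $B'$ exchanged, we see that $\theta_C$ is
selfadjoint for the inner product associated with $q$.

\begin{claim}\label{claim:split}
The map $\iota$ is injective, and $W=T\oplus N$, where
$$T:=\iota(M)\quad\text{and}\quad N:=\{w\in W : \phi Bw=0\ \text{for all } B\in\calH\}.$$
Both $T$ and $N$ are invariant under $R\calF$. The space induced by $R\calF$ on $T$ is
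symmetrizable, and the one induced on $N$ is weakly diagonalisable.
\end{claim}

\begin{proof}
Since $G$ is nondegenerate, $\iota$ is injective and $T\cap N=\{0\}$. The subspace $N$ is defined
by at most $\rho$ independent equations in $W$, so $W=T\oplus N$.

Let $C\in\calF$. By \eqref{eq:theta}, $T$ is invariant under $RC$, and $\iota$ identifies the
induced operator with the selfadjoint operator $\theta_C$. If $w\in N$ and $B\in\calH$, then
$\phi BRCw=\phi(\theta_CB)w=0$, so $N$ is invariant too.

Finally, $\calF$ induces on $W$ a weakly diagonalisable space in which $A_{|W}$ has positive
eigenvalues. By Lemma \ref{lemma:base}, $R\calF$ is weakly diagonalisable on $W$, and hence on $N$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:codim}}

Given a bilinear form $b$ on $V$, call an operator $C$ \textbf{$b$-symmetric} if
$b(u,Cv)=b(v,Cu)$ for all $u,v$. We prove by induction on $n$ that there is a nondegenerate $b$
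for which the $b$-symmetric elements of $\calS$ form a subspace of codimension at most $n$. The
Gram matrix of $b$ is then the required matrix $P$.

The case $n=0$ is empty. Let $n\geq1$. We may assume that $I\in\calS$, and we use the above
notation. Let $b_K$ be any nondegenerate bilinear form on $K$, and let $b_T$ be an inner product on
$T$ for which $R\calF$ is selfadjoint. By induction, there is a nondegenerate bilinear form $b_N$
on $N$ such that
$$\calF_0:=\{C\in\calF : (RC)_{|N}\ \text{is $b_N$-symmetric}\}$$
has codimension at most $\dim N$ in $\calF$.

Let $b_0$ be the direct sum of $b_K$, $b_T$ and $b_N$, and set
$$b(u,v):=b_0\bigl(u,(\Pi+R)v\bigr).$$
This form is nondegenerate because $\Pi+R$ is invertible. For $C\in\calF_0$, the operator
$(\Pi+R)C=RC$ vanishes on $K$, preserves $T$ and $N$, and is $b_0$-symmetric. So $C$ is
$b$-symmetric. Finally, the codimension of $\calF_0$ in $\calS$ is at most
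$$(\rho+1)+\dim N=(\rho+1)+(n-\kappa-\rho)\leq n.$$
This completes the proof of Theorem \ref{theo:codim}.

\section{Transitive spaces of real matrices}\label{section:transitive}

\subsection{A criterion for symmetrizability}

We keep the setting of Section \ref{section:setup}. When $\kappa=1$, the form $G$ depends only on
the regular operator $A$.

\begin{prop}\label{prop:criterion}
Assume that $n\geq2$, $\kappa=1$ and $\rho=n-1$, and that $G$ is symmetric at every regular
operator. Then $\calS$ is symmetrizable.
\end{prop}

\begin{proof}
At each regular operator we have $T=W$, $N=\{0\}$, $\calH x=W$ and $\calS x=V$. By
\eqref{eq:first}, the map $B\mapsto\im\Pi(B)$ from $\calU$ to $\PP(V)$ is therefore a submersion.
So there are a nonempty convex open subset $O$ of $V\smallsetminus\{0\}$ and an analytic map
$x\mapsto A(x)$ on $O$ such that $A(x)$ is regular with kernel $\R x$. Let $\phi(x)$ be the linear
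form such that $\phi(x)A(x)=0$ and $\phi(x)x=1$.

\medskip
\noindent\textbf{Step 1: a differential equation for $\phi$.}
Fix $x\in O$ and $\xi\in V$, and let a dot denote the derivative in the direction $\xi$. From
$Ax=0$, $\phi A=0$ and $\phi x=1$, we get
$$\dot Ax=-A\xi,\qquad\dot\phi A=-\phi\dot A,\qquad\dot\phi x=-\phi\xi.$$
In particular $\dot A\in\calH$. For $B\in\calH$ we have $Bx=ARBx$, so the symmetry of $G$ gives
$$\dot\phi Bx=-G(\dot A,B)=-G(B,\dot A)=\phi BRA\xi=\phi B\xi.$$
Combining this with the third identity above and with $\calS=\calH\oplus\R I$, we obtain
\begin{equation}\label{eq:ode}
\phi B\xi=\bigl(\dot\phi+2(\phi\xi)\,\phi\bigr)Bx\qquad\text{for all $B\in\calS$.}
\end{equation}

\medskip
\noindent\textbf{Step 2: integration along a segment.}
Let $x,y\in O$. For $s\in[0,1]$, set $\xi:=y-x$, $x_s:=x+s\xi$ and
$$\psi_s:=\exp\Bigl(2\int_0^s\phi(x_r)\xi\,dr\Bigr)\,\phi(x_s).$$
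Then \eqref{eq:ode} reads $\psi_sB\xi=\psi_s'Bx_s$. Differentiating in $s$, we find
$\psi_s''Bx_s=0$ for all $B\in\calS$. As $\calS x_s=V$, it follows that $\psi_s''=0$. Hence
$$\psi_1Bx=\psi_0Bx+\psi_0'Bx=\psi_0Bx+\psi_0B\xi=\psi_0By.$$
Thus there is a number $c(x,y)>0$ such that
\begin{equation}\label{eq:twopoints}
\phi(x)By=c(x,y)\,\phi(y)Bx\qquad\text{for all $B\in\calS$.}
\end{equation}

\medskip
\noindent\textbf{Step 3: a symmetric form.}
Fix $x\in O$. If $Bx=0$ then $\phi(x)B=0$, by the Face Lemma. So the formula
$$b(v,Bx):=\phi(x)Bv\qquad(v\in V,\ B\in\calS)$$
defines a bilinear form $b$ on $V$. If $b(v,\cdot)=0$ then $v\in N$, so $b$ is nondegenerate. By
\eqref{eq:twopoints}, $b(v,\cdot)$ is a positive multiple of $\phi(v)$ for all $v\in O$. Applying
\eqref{eq:twopoints} to two vectors $u,v$ of $O$, once with $B$ and once with $I$, we get
$$b(u,Bv)\,b(v,u)=b(v,Bu)\,b(u,v).$$
This polynomial identity extends to $V^2$.

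The polynomial $b(u,v)$ is irreducible because $b$ has rank $n\geq2$. If $B$ is not scalar, then
$b(u,v)$ does not divide $b(u,Bv)$, so it divides $b(v,u)$. Such a $B$ exists since $\calS x=V$.
Hence $b(v,u)$ is a constant multiple of $b(u,v)$. The constant is $1$ because $b(v,v)>0$ on $O$.
So $b$ is symmetric, and the identity says that every $B\in\calS$ is selfadjoint for $b$.

\medskip
\noindent\textbf{Step 4: positivity.}
Take $A=A(x)$, and note that $\phi(x)=b(x,\cdot)$. For $B\in\calH\smallsetminus\calF$,
$$b(Bx,RBx)=\phi(x)BRBx=q(B)>0.$$
So $b(w,Rw)>0$ for all nonzero $w\in W$. As the eigenvalues of $A$ on $W$ are positive, $b$ is
positive definite on each eigenspace of $A$ in $W$. Also $b(x,x)=1$. The eigenspaces of $A$ are
pairwise $b$-orthogonal and span $V$, so $b$ is an inner product.
\end{proof}

\subsection{Start of the inductive step}

We prove Theorem \ref{theo:transitive} by induction on $n$, the case $n=1$ being trivial. Let
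$\calS\subseteq\End(V)$ be transitive and weakly triangularizable, with $n=\dim V\geq2$. We may
assume that $I\in\calS$.

\begin{claim}\label{claim:diag}
The space $\calS$ is weakly diagonalisable.
\end{claim}

\begin{proof}
Let $C\in\calS$ and $k:=\dim\Ker C$. Each $B\in\calS$ induces a map
$\overline B:\Ker C\to V/\im C$ between spaces of dimension $k$. Choose $B$ so that $\overline B$
has the greatest rank. If $\overline Bv=0$ with $v\neq0$, transitivity gives $B'\in\calS$ with
$\overline{B'}v\notin\im\overline B$. Then $\overline B+\epsilon\overline{B'}$ has greater rank for
small $\epsilon\neq0$, which is absurd. So $\overline B$ is bijective, and $\det(C+tB)$ vanishes to
the order exactly $k$ at $t=0$.

By the remark after Theorem \ref{theo:garding}, the order of $\det(C+t)$ is at most $k$. Hence the
algebraic and geometric multiplicities of $0$ for $C$ agree. Apply this to $C-\mu$ for each
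eigenvalue $\mu$ of $C$.
\end{proof}

\begin{claim}\label{claim:local}
Let $C\in\calS$ be nonzero and singular, and let $\Pi_1$ be the projection onto $K_1:=\Ker C$ along
$\im C$. For $B\in\calS$, let $B_1$ be the endomorphism of $K_1$ induced by $\Pi_1B$. Then the space
of all operators $B_1$ is symmetrizable.
\end{claim}

\begin{proof}
This space is transitive on $K_1$. Set $k:=\dim K_1$. When the real number $\tau$ tends to $0$, the
polynomial $\tau^{-k}\det(C+\tau(B-t))$ in $t$ converges to a nonzero multiple of $\det(B_1-t)$. It
has only real roots, and hence so does the limit, by Hurwitz's theorem. Since $k<n$, the induction
hypothesis applies.
\end{proof}

By Claim \ref{claim:diag}, we can use the notation of Section \ref{section:codim} at any regular
$A$. The space $\Pi\calS\Pi=\R\Pi$ is transitive on $K$, so $\kappa=1$. Next
$\rho+1=\dim\calS x=n$, so $\iota$ maps $M$ onto $W$. Finally $\dim\calF=\dim\calS-n$, and $\calF$
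contains $A\neq0$, so $\dim\calS\geq n+1$.

By Proposition \ref{prop:criterion}, it remains to prove that $G$ is symmetric. This is clear if
$n=2$, because then $\dim M=1$. So we assume that $n\geq3$.

\subsection{The case $\dim\calS\geq n+2$}

Choose $C_0\in\calF\smallsetminus\R A$. The operator $\theta_{C_0}$ is diagonalisable, and its
eigenspaces are pairwise $G$-orthogonal on both sides, by \eqref{eq:theta}. It is therefore enough
to prove that $G$ is symmetric on each eigenspace $M_\mu$.

Set $C:=C_0-\mu A$, a nonzero element of $\calF$. Since $\theta_A$ is the identity,
$\Ker\theta_C=M_\mu$. By \eqref{eq:theta},
$$K_1:=\Ker C=\R x\oplus\iota(M_\mu).$$
Use the notation of Claim \ref{claim:local}, and choose an inner product on $K_1$ that makes all the
operators $B_1$ selfadjoint, with $\langle x,x\rangle=1$. As $\phi C=0$, we have $\phi=\phi\Pi_1$.

We first check that $\Ker A_1=\R x$. Let $B\in M_\mu$ be nonzero, and set $\eta:=\phi BR$. Then
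$\eta C=\phi(\theta_CB)=0$, so $\eta=\eta\Pi_1$. Moreover $\eta A=\phi B$. Hence
$$\eta A_1\iota(B)=\eta A\,\iota(B)=G(B,B)>0.$$
As $A_1x=0$, the assertion follows.

The linear forms $\phi_{|K_1}$ and $\langle x,\cdot\rangle$ both vanish on the hyperplane $\im A_1$
of $K_1$, and they agree at $x$. So they are equal. Let now $B,B'\in\calH$ have their classes in
$M_\mu$. From $Bx=A\,\iota(B)$ we get $B_1x=A_1\iota(B)$. Thus
$$G(B,B')=\phi B_1\iota(B')=\langle B_1x,\iota(B')\rangle=\langle A_1\iota(B),\iota(B')\rangle,$$
which is symmetric in $B$ and $B'$, as required.

\subsection{The case $\dim\calS=n+1$}

We show that this case cannot occur when $n\geq3$. Equip $\calS$ with a Euclidean norm, and set
$$Z:=\{(D,C)\in\PP(V)\times\calS : CD=\{0\},\ \|C\|=1\}.$$
By transitivity, the elements of $\calS$ that vanish on a line $D$ form a line, which depends
continuously on $D$. So $Z$ is a two-sheeted covering of $\PP(V)$, and it has at most two connected
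components.

Write $\lambda_1\leq\cdots\leq\lambda_n$ for the eigenvalues, as continuous functions on $\calS$.
Say that $j\in\{1,\dots,n-1\}$ is a \textbf{gap} if $\lambda_j<\lambda_{j+1}$ everywhere on
$\calS\smallsetminus\R I$. Let $\Sigma$ be the unit sphere of a complement of $\R I$ in $\calS$. It
has dimension $n-1$.

\begin{claim}
The integer $n$ is even, and $n/2$ is a gap.
\end{claim}

\begin{proof}
Let $Z_j$ be the compact subset of $Z$ on which $\lambda_j(C)=0$. Its projection to $\calS$ is the
image of $\Sigma$ under $B\mapsto(B-\lambda_j(B))/\|B-\lambda_j(B)\|$, so it is connected. The
fibres $\PP(\Ker C)$ of this projection are connected too. Hence $Z_j$ is connected.

The sets $Z_j$ cover $Z$. If $j$ is not a gap, then $Z_j$ meets $Z_{j+1}$. If it is a gap, then
$Z_1\cup\cdots\cup Z_j$ is disjoint from $Z_{j+1}\cup\cdots\cup Z_n$. So the number of components of
$Z$ is one more than the number of gaps, and there is at most one gap.

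Since $n\geq3$, some index is not a gap. Hence some nonzero $C\in\calS$ vanishes on a plane. The
covering $Z$ has a section over the corresponding projective line. That line generates the
fundamental group of $\PP(V)$, so the covering is trivial. Therefore there is exactly one gap $j$.
Replacing $B$ with $-B$ shows that $n-j$ is also a gap, whence $n=2j$.
\end{proof}

Set $j:=n/2$. For $B\in\Sigma$, let $E(B)$ be the sum of the eigenspaces for
$\lambda_1(B),\dots,\lambda_j(B)$. Because $j$ is a gap, $E$ is a vector bundle of rank $j$ over
$\Sigma$, and $V=E(B)\oplus E(-B)$. This bundle is trivial over a closed hemisphere. So there is a
continuous basis $(f_1(B),\dots,f_j(B))$ of $E(B)$ for $B$ on the equator, which is a sphere of
dimension $n-2$. The vectors
$$f_i(B)+f_i(-B)\quad\text{and}\quad f_i(B)-f_i(-B)\qquad(1\leq i\leq j)$$
form a basis of $V$, in which $j$ vectors are even functions of $B$ and $j$ are odd.

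Hence, over $\PP^{n-2}(\R)$, the sum of $j$ copies of the tautological line bundle is stably
trivial. Its Stiefel--Whitney class of degree $j$ is $a^j$ in the cohomology ring
$(\Z/2)[a]/(a^{n-1})$, and it must vanish. This gives $j\geq n-1$, that is, $n\leq2$, a
contradiction. The proof of Theorem \ref{theo:transitive} is complete.

\begin{proof}[Proof of Corollary \ref{cor:joint}]
A joint of spaces of real symmetric matrices is weakly triangularizable. Conversely, assume that
$\calS$ is weakly triangularizable, and take a maximal chain
$\{0\}=V_0\subsetneq\cdots\subsetneq V_p=\R^n$ of invariant subspaces. For
$x\in V_i\smallsetminus V_{i-1}$, the subspace $V_{i-1}+\calS x$ is invariant and contains $x$, so
it equals $V_i$. Thus $\calS$ is transitive on each quotient $V_i/V_{i-1}$, and
Theorem \ref{theo:transitive} applies to it.
\end{proof}

\section{Non-archimedean local fields}\label{section:padic}

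Until Section \ref{section:padicend}, $\F$ is a non-archimedean local field whose residue field has
$Q$ elements. We normalize the absolute value and the Haar measure so that $|\F^\times|=Q^{\Z}$ and
a closed ball of radius $r\in Q^{\Z}$ has measure $r$.

\begin{Def}
A homogeneous polynomial $f\in\F[t,x_1,\dots,x_k]$ that is monic in $t$ is \textbf{fibrewise split}
if $f(t,a)$ splits over $\F$ for all $a\in\F^k$.
\end{Def}

The irreducible factors of such a polynomial, normalized to be monic in $t$, are fibrewise split.
Our aim is to prove that they are linear.

\subsection{Separability}

\begin{lemma}\label{lemma:separable}
If $f$ is irreducible and fibrewise split, then $\partial_tf\neq0$.
\end{lemma}

\begin{proof}
Assume the contrary. Then $\F$ has characteristic $p>0$, so $\F=\F_Q((T))$. Each $f(t,a)$ is split
with derivative zero, so it is a $p$-th power in $\F[t]$. Hence each coefficient
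$c\in\F[x_1,\dots,x_k]$ of $f$ takes all its values in the subfield $\F^{(p)}$ of $p$-th powers.

This subfield is the kernel of the derivation $\partial=d/dT$. Let $c^\partial$ be obtained by
applying $\partial$ to the coefficients of $c$. For all $a\in\F^k$,
$$0=\partial(c(a))=c^\partial(a)+\sum_i\frac{\partial c}{\partial x_i}(a)\,\partial a_i.$$
Taking all the $a_i$ in $\F^{(p)}$ gives $c^\partial=0$. Adding $T$ to one of them then gives
$\partial c/\partial x_i=0$. So each $c$ is a $p$-th power, and so is $f$. This contradicts
irreducibility.
\end{proof}

\subsection{Plane curves}

\begin{prop}\label{prop:curve}
Every fibrewise split polynomial $f\in\F[t,x,y]$ is a product of linear forms over $\F$.
\end{prop}

\begin{proof}
Assume that $f$ is irreducible of degree $d\geq2$. For $(u,v)\in\F^2$, the polynomial
$f_{u,v}(x):=f(ux+v,x,1)$ is nonzero, since otherwise $t-ux-vy$ would divide $f$. Let
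$\nu(u,v)\leq d$ be the number of its distinct roots in $\F$. We first prove that $\nu=d$ almost
everywhere.

By Lemma \ref{lemma:separable}, $f(t,x,1)$ has $d$ distinct roots for all $x\in\F$ outside a finite
set. Partition the complement of this set into countably many balls, on each of which the roots are
given by convergent power series $\mu_1(x),\dots,\mu_d(x)$ over $\F$. Since $f$ is homogeneous and
monic in $t$, every large enough $r\in Q^{\Z}$ satisfies
$$|\mu_i(x)|\leq r\max(1,|x|)\qquad\text{for all $i$ and $x$.}$$

Fix $u$. Distinct pairs $(i,x)$ such that $\mu_i(x)-ux=v$ give distinct roots $x$ of $f_{u,v}$. The
change of variables formula, applied to the maps $x\mapsto\mu_i(x)-ux$ where their derivative is
nonzero, therefore gives
$$\int_{|v|\leq r}\nu(u,v)\,dv\ \geq\ \sum_{i=1}^d\int_{|\mu_i(x)-ux|\leq r}|\mu_i'(x)-u|\,dx.$$
We integrate over $|u|\leq r$ and exchange the integrals. For fixed $i$ and $x$, the conditions
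$|u|\leq r$ and $|\mu_i(x)-ux|\leq r$ define a ball of radius $r/\max(1,|x|)$. For any ball $\Delta$
of radius $\delta$ and any $z\in\F$, the ultrametric inequality gives
$$\int_\Delta|z-u|\,du\ \geq\ \delta^2\int_{|u|\leq1}|u|\,du=\delta^2\,\frac{Q}{Q+1}.$$
Indeed, there is equality if $z\in\Delta$, and otherwise the integrand exceeds $\delta$. Since
$\int_\F\max(1,|x|)^{-2}\,dx=(Q+1)/Q$, we conclude that
$$\int_{|u|\leq r}\int_{|v|\leq r}\nu(u,v)\,dv\,du\ \geq\ d\,r^2.$$
The domain has measure $r^2$, and $\nu\leq d$. As $r$ is arbitrarily large, $\nu=d$ almost
everywhere on $\F^2$.

In particular, the binary form $f(ux+vy,x,y)$ is a product of linear forms over $\F$ for a dense set
of pairs $(u,v)$. This condition is closed, because $\PP^1(\F)^d$ is compact. Hence, for
\emph{every} $(u,v)\in\F^2$, all the roots of $f_{u,v}$ lie in $\F$.

Now let $L$ be the unramified quadratic extension of $\F$. Choose $\xi\in L\smallsetminus\F$ at
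which one of the power series $\mu_1$ converges, close to its centre. Since $L=\F\xi+\F$, we can
write $\mu_1(\xi)=u\xi+v$ with $u,v\in\F$. Then $f_{u,v}(\xi)=f(\mu_1(\xi),\xi,1)=0$, a
contradiction.
\end{proof}

\begin{cor}\label{cor:linear}
Every fibrewise split polynomial is a product of linear forms over $\F$.
\end{cor}

\begin{proof}
Let $f\in\F[t,x_1,\dots,x_k]$ be irreducible and fibrewise split. By Lemma \ref{lemma:separable},
there is $a\in\F^k$ such that $f(t,a)$ has a simple root $\alpha\in\F$. Let $z\in\F^k$. By
Proposition \ref{prop:curve}, $f(t,xz+ya)$ has a factor $t-\beta x-\alpha y$ with $\beta\in\F$.
Hence
$$f(\beta,z)=0\quad\text{and}\quad f(\alpha+\beta x,a+xz)=0\ \text{ for all $x$.}$$
Differentiate the second identity at $x=0$. As $\partial_tf(\alpha,a)\neq0$, we find that
$\beta=\ell(z)$ for a linear form $\ell$ that does not depend on $z$. So $f(\ell(z),z)=0$ for all
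$z$, and $f=t-\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:padic}}\label{section:padicend}

Let $\F$ be an infinite subfield of a non-archimedean local field. The absolute value is nontrivial
on $\F$, since otherwise $\F$ would embed in the finite residue field. So the closure $\widehat\F$
of $\F$ is a local field.

\medskip
\noindent\textbf{Point (a).}
The stated factorization clearly implies weak triangularizability. Conversely, let $\calS$ be weakly
triangularizable. The monic polynomials of degree $n$ that split over $\widehat\F$ form a closed
set, by local compactness. So $\det(t-A)$, as a polynomial in $t$ and
$A\in\calS\otimes\widehat\F$, is fibrewise split. By Corollary \ref{cor:linear}, it equals
$\prod_i(t-\ell_i(A))$ for linear forms $\ell_i$. For $A\in\calS$ the scalars $\ell_i(A)$ are
eigenvalues of $A$, so they belong to $\F$.

\medskip
\noindent\textbf{Point (b).}
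Let $\calS$ be weakly diagonalisable. We may assume that $I\in\calS$. It suffices to prove that any
two elements $A,B$ of $\calS$ commute. Set $C:=xA+yB$. By (a), the eigenvalues of $C$ are linear
forms in $(x,y)$ over $\F$; let $\ell_1,\dots,\ell_k$ be the distinct ones. The identity
$\prod_i(C-\ell_i)=0$ holds at every point of $\F^2$, and hence identically. Therefore
$$\Pi_i:=\prod_{j\neq i}\frac{C-\ell_j}{\ell_i-\ell_j}\qquad(1\leq i\leq k)$$
are pairwise orthogonal idempotents, and $C=\sum_i\ell_i\Pi_i$. They are rational functions on the
projective line, whose poles can only lie at $\F$-rational points.

Fix $i$. Replacing $C$ with $C-\ell_i$, we may assume that $\ell_i=0$. Near a rational point, the
pencil has the form $C_0+\tau A_0$ with $C_0$ diagonalisable, and $\ell_j=\alpha_j+\beta_j\tau$. The
Block Lemma replaces it with $\tau N\oplus C'$. If $\alpha_j\neq0$, then $\tau N-\ell_j$ is
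invertible. So $N$ is annihilated by $\prod_{\alpha_j=0}(t-\beta_j)$, a polynomial over $\F$ with
simple roots. Hence $\Pi_i$ is represented by $p(N)\oplus0$ for some $p\in\F[t]$, and it has no pole
at $\tau=0$.

Thus every $\Pi_i$ is constant. The matrices $A$ and $B$ are linear combinations of these commuting
idempotents, so they commute. This proves Theorem \ref{theo:padic}.

\appendix
\section{Appendix. Two examples}

\subsection{The order of magnitude in Theorem \ref{theo:codim}}

Let $\calL$ be the space of the real matrices
$$\begin{bmatrix}a&b&a\\ b&-a&0\\ 0&0&0\end{bmatrix}.$$
Its nonzero elements have the three distinct eigenvalues $0$ and $\pm\sqrt{a^2+b^2}$, so $\calL$ is
weakly diagonalisable.

For a space $\calS_0$ of square matrices, let $\delta(\calS_0)$ be the codimension of the sum of
their ranges, minus the dimension of the intersection of their kernels. If $P\calS_0$ consists of
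symmetric matrices for some invertible $P$, then $\delta(\calS_0)=0$. One checks that
$\delta(\calL)=1$, while $\delta$ vanishes on the proper subspaces of $\calL$, whose dimension is at
most $1$.

Let $\calS\subseteq\Mat_n(\R)$ be the block-diagonal sum of $\lfloor n/3\rfloor$ independent copies
of $\calL$ and of a zero block. For a subspace $\calS_0$ of $\calS$, the integer $\delta(\calS_0)$
is the number of copies of $\calL$ onto which $\calS_0$ projects surjectively. So
$\delta(\calS_0)=0$ forces $\calS_0$ to have codimension at least $\lfloor n/3\rfloor$.

\subsection{The hypothesis in Theorem \ref{theo:transitive}}

Let $n\geq3$, and let $L\in\Mat_{n-1}(\R)$ be a non-symmetric matrix such that $L+L^T$ is positive
definite. Consider the space $\calS$ of all matrices
$$\begin{bmatrix}a&y^T\\ Ly&d\,I_{n-1}\end{bmatrix}\qquad(a,d\in\R,\ y\in\R^{n-1}).$$
For $y\neq0$, such a matrix preserves the plane spanned by $(1,0)$ and $(0,Ly)$, on which it has two
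distinct real eigenvalues because $y^TLy>0$. It is scalar on the complementary subspace
$\{0\}\times y^\perp$. So $\calS$ is weakly diagonalisable.

One has $\calS x=\R^n$ whenever the first entry of $x$ is nonzero, and $\calS x$ contains such a
vector for every $x\neq0$. Hence $\calS$ is irreducible, and transitivity fails only on one
hyperplane.

Yet $\calS$ is not symmetrizable. Indeed, let $P$ be symmetric and positive definite, with
$P\calS\subseteq\Mats_n(\R)$. Taking $a=1$, $d=0$ and $y=0$ shows that $P=c\oplus P'$ is
block-diagonal. Varying $y$ then gives $P'L=c\,I_{n-1}$, so that $L$ would be symmetric.

\end{document}
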